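\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[The $C$-numerical range without closure]{The $C$-numerical range in infinite dimensions:\\ Convexity and star-shapedness without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

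\begin{abstract}
Given a trace class operator $C$ and a bounded operator $T$ on a separable infinite-dimensional Hilbert space, we study the $C$-numerical range $W_C(T)$, which consists of the numbers $\tr(CUTU^*)$ with $U$ unitary. We prove that $W_C(T)$ is always star-shaped, and that it is convex when $C$ is self-adjoint. The latter answers a question of Dirr and vom Ende, who established both properties for the closure of $W_C(T)$. When $T$ is self-adjoint, we show that $W_C(T)$ is convex for every $C$ unless $T$ has finite spectrum and exactly two eigenvalues of infinite multiplicity, in which case convexity fails for some $C$.

These results extend theorems of Westwick, of Au-Yeung and Tsing, and of Cheung and Tsing to infinite dimensions. The convexity proofs use a decoupling step analogous to that of Bownik and Jasper for diagonals of self-adjoint operators.
\end{abstract}

\maketitle

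\section{Introduction}

The Toeplitz--Hausdorff theorem states that the numerical range $W(T)$ of a Hilbert space operator is convex. It holds in every dimension, and for the set $W(T)$ itself rather than for its closure. One of the most studied generalizations of $W(T)$ is the \emph{$C$-numerical range}
\[
W_C(T)=\{\tr(CUTU^*): U \text{ is unitary}\},
\]
see \cite{gs,li}. The classical numerical range corresponds to a rank one projection $C$.

For matrices, the shape of $W_C(T)$ is governed by two theorems. Westwick \cite{we} proved that $W_C(T)$ is convex if $C$ is hermitian. Poon \cite{po} gave another proof by majorization, and Au-Yeung and Tsing \cite{at} extended the result to triples of hermitian matrices. For general $C$ convexity fails, but Cheung and Tsing \cite{ct} proved that $W_C(T)$ is always star-shaped.

In infinite dimensions, operators $C$ of finite rank were considered by Hughes \cite{hu} and Jones \cite{jo}. Dirr and vom Ende \cite{de} developed the theory for trace class $C$ and bounded $T$. They proved that the \emph{closure} of $W_C(T)$ is star-shaped with respect to every point of $\tr(C)W_e(T)$, where $W_e(T)$ is the essential numerical range. They also proved that the closure is convex if $C$ or $T$ is self-adjoint, and they asked whether convexity holds without the closure. Their work leaves the same question for star-shapedness.

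\begin{problem}\label{prob}
Let $C$ be a trace class operator and $T$ a bounded operator. Is $W_C(T)$ convex when $C$ or $T$ is self-adjoint? Is $W_C(T)$ always star-shaped?
\end{problem}

The closest earlier result known to us is due to Loreaux and Patnaik \cite{lp}. For self-adjoint $C$ they proved convexity of a modified range, in which the unitary orbit of $C$ is replaced by its trace norm closure. They obtained convexity of $W_C(T)$ itself under special hypotheses on the operators. The two ranges differ even in simple cases. If $C$ is positive and injective and $T$ is a rank one projection, then $W_C(T)=(0,\|C\|]$, whereas the modified range contains $0$. This example also shows that the star centers found in \cite{de} need not belong to $W_C(T)$.

The same distinction is familiar from the study of diagonals. If $C$ is diagonal with entries $(c_i)$, then $W_C(T)$ consists of the sums $\sum c_id_i$, where $(d_i)$ is a diagonal of $T$. The closure of the set of diagonals of a self-adjoint operator is convex by the work of Neumann \cite{ne}. The set itself is subject to Kadison's integer obstruction \cite{ka}, and it depends delicately on the multiplicities of certain eigenvalues, see \cite{kw,bj2,bj3}.

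In this paper we answer all parts of Problem \ref{prob}. Throughout, $\Hil$ is a separable infinite-dimensional complex Hilbert space.

\begin{thm}\label{main}
Let $C$ be a trace class operator and $T$ a bounded operator on $\Hil$. Then:
\begin{enumerate}
\item[(i)] $W_C(T)$ is convex if $C$ is self-adjoint,
\item[(ii)] $W_C(T)$ is star-shaped.
\end{enumerate}
\end{thm}

Part (i) is a special case of a result for triples. For $1\le p<\infty$ let $\mathcal S_p$ be the Schatten class, and let $\mathcal S_\infty$ be the class of compact operators. We call $(S,A)$ a \emph{dual pair} if $S$ and $A$ are self-adjoint and either $S\in\mathcal S_1$ and $A$ is bounded, or $S\in\mathcal S_p$ and $A\in\mathcal S_{p/(p-1)}$ for some $1<p\le\infty$. The unitary orbit of $S$ is denoted by $\U(S)$.

\begin{thm}\label{triple}
Let $(S,A_k)$, $k=1,2,3$, be dual pairs on $\Hil$ with the same exponent $p$. Then the set
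\[
\{(\tr(XA_1),\tr(XA_2),\tr(XA_3)): X\in\U(S)\}\subset\R^3
\]
is convex.
\end{thm}

For matrices the roles of $C$ and $T$ are symmetric. In infinite dimensions they are not, and a self-adjoint $T$ can produce a non-convex range. We determine exactly when this happens.

\begin{defn}
A bounded self-adjoint operator is \emph{exceptional} if its spectrum is finite and exactly two of its eigenvalues have infinite multiplicity.
\end{defn}

\begin{thm}\label{noncpt}
Let $T$ be a bounded self-adjoint operator on $\Hil$. Then $W_C(T)$ is convex for every trace class operator $C$ if and only if $T$ is not exceptional.
\end{thm}

The basic exceptional operator is a projection with infinite rank and corank, which is also the operator responsible for Kadison's obstruction.

Our convexity arguments share the idea of decoupling with the scheme by which Bownik and Jasper \cite{bj2} analyze diagonals. There, a positive excess in the majorization inequalities leaves room for constructions. A vanishing excess forces the operator to decouple \cite[Proposition 2.10]{bj2}, and the problem is then passed to the pieces \cite[Section 10]{bj2}. What remains undetermined are the multiplicities of the two extreme points of the essential spectrum \cite[Theorem 1.4]{bj2}. In our setting the analogue of the excess is the distance to a supporting line. When it vanishes, the two operators decouple. We iterate this to prove Theorem \ref{triple}, and we trace the exception in Theorem \ref{noncpt} to the same two multiplicities. When the distance is positive, the essential numerical range provides room for a winding number argument. The use of loops and ellipses goes back to Cheung and Tsing \cite{ct}, and the use of the essential numerical range for closures to \cite{hu,jo,de}.

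After the preliminaries in Section \ref{S2}, we prove Theorem \ref{triple} in Section \ref{S3}. In Section \ref{S4} we show that every interior point of the closure of $W_C(T)$ belongs to $W_C(T)$. Theorem \ref{noncpt} is proved in Section \ref{S5}. In Section \ref{S6} we construct star centers for the case in which those of \cite{de} are of no use, and in Section \ref{S7} we finish the proof of Theorem \ref{main}.

\section{Preliminaries}\label{S2}

We write $x\otimes y$ for the operator $h\mapsto\langle h,y\rangle x$, and $\mathcal B$ for the closed unit ball of the algebra $B(\Hil)$ of bounded operators. For $z,w\in\C$ the symbols $[z,w]$ and $(z,w)$ denote the closed and open segments. A set $W$ is \emph{star-shaped} if it contains a point $p$, called a \emph{star center}, such that $[p,z]\subset W$ for all $z\in W$.

\subsection{Finite-dimensional convexity theorems}
The first result is due to Westwick \cite{we} for $m=2$ and to Au-Yeung and Tsing \cite{at} for $m=3$.

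\begin{thm}\label{findim}
Let $S,A_1,\ldots,A_m$ be hermitian $n\times n$ matrices. If $m=2$, or if $m=3$ and $n\ge3$, then $\{(\tr(XA_k))_{k=1}^m: X\in\U(S)\}$ is convex.
\end{thm}

The second result is due to Brickman \cite{br}.

\begin{thm}\label{brick}
For $n\ge3$, the image of the unit sphere of $\R^n$ under a pair of real quadratic forms is a convex subset of $\R^2$.
\end{thm}

\subsection{Min-max values}
For a bounded self-adjoint operator $Z$, let
\[
\mu_j(Z)=\sup_{\dim V=j}\ \inf_{x\in V,\ \|x\|=1}\langle Zx,x\rangle.
\]
These numbers are nonincreasing in $j$. As functions of $Z$ they are unitarily invariant, monotone, and norm continuous. On an infinite-dimensional space, $\mu_j(Z)\to\max\sigma_{ess}(Z)$. If in addition $Z$ is compact, then $\mu_j(Z)$ is the $j$th largest eigenvalue of the positive part of $Z$, or $0$ if there is none. In particular, for trace class $Z$,
\begin{equation}\label{trace}
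\tr Z=\sum_j\mu_j(Z)-\sum_j\mu_j(-Z).
\end{equation}

\subsection{The essential numerical range}
We use the following standard facts \cite{fsw}. The set $W_e(T)$ is a nonempty compact convex subset of $\overline{W(T)}$. It equals $\{0\}$ if and only if $T$ is compact. If $0\in W_e(T)$, then every closed subspace of finite codimension contains unit vectors $y$ with $|\langle Ty,y\rangle|$ arbitrarily small. Since
\[
W_C(T-\lambda\mathbf I)=W_C(T)-\lambda\tr C,
\]
any given point of $W_e(T)$ can be moved to $0$ without changing the shape of $W_C(T)$.

\section{Decoupling and the proof of Theorem \ref{triple}}\label{S3}

In this section we reduce Theorem \ref{triple} to finite dimensions. We start with the decoupling lemma. It is a form of the equality case of von Neumann's trace inequality, and related statements appear in \cite{lp}.

\begin{lem}\label{dec}
Let $(Y,Z)$ be a dual pair on a Hilbert space of finite or infinite dimension. Let $y_1^+\ge y_2^+\ge\ldots>0$ and $-y_1^-\le-y_2^-\le\ldots<0$ be the nonzero eigenvalues of $Y$, listed with multiplicity. Suppose that
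\[
\tr(UYU^*Z)\le\tr(YZ)\qquad\text{for all unitary }U.
\]
Then $Y$ and $Z$ commute, and $(\ker Y)^\perp$ has an orthonormal basis $(u_j)\cup(v_j)$ such that
\[
Yu_j=y_j^+u_j,\quad Zu_j=\mu_j(Z)u_j,\qquad Yv_j=-y_j^-v_j,\quad Zv_j=-\mu_j(-Z)v_j.
\]
\end{lem}

\begin{proof}
Take $U=e^{itK}$, where $K$ is self-adjoint of finite rank. Differentiating at $t=0$ gives $\tr(K(YZ-ZY))=0$. Hence $Y$ and $Z$ commute.

The eigenspaces of $Y$ for nonzero eigenvalues are finite-dimensional and invariant under $Z$. Thus we can choose orthonormal vectors with $Yu_j=y_j^+u_j$ and $Zu_j=z_ju_j$, ordered so that $z_j\ge z_{j+1}$ whenever $y_j^+=y_{j+1}^+$.

Let $x$ be a unit eigenvector of $Y$ with eigenvalue $y<y_j^+$, where $y=0$ is allowed. Let $U$ exchange $u_j$ and $x$ and fix their orthogonal complement. The hypothesis gives
\[
(y_j^+-y)(\langle Zx,x\rangle-z_j)\le0.
\]
So $Z\le z_j$ on every eigenspace of $Y$ with eigenvalue less than $y_j^+$. These eigenspaces reduce $Z$. Together with the chosen ordering, this shows that $Z\le z_j$ on $\{u_1,\ldots,u_j\}^\perp$ for every $j$. Consequently, $(z_j)$ is nonincreasing and $z_j=\mu_j(Z)$. The vectors $v_j$ are obtained by applying this to $(-Y,-Z)$.
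\end{proof}

The reduction to finite dimensions holds for any number of operators.

\begin{thm}\label{reduce}
Let $(S,A_k)$, $k=1,\ldots,m$, be dual pairs on $\Hil$ with the same exponent $p$, and set $L(X)=(\tr(XA_k))_{k=1}^m$. Let $X_0,X_1\in\U(S)$ and $0<t<1$. Then there is a finite-dimensional subspace $F$, invariant under $X_0$, such that
\[
z:=(1-t)L(X_0)+tL(X_1)\in\conv\{L(UX_0U^*): U\text{ is unitary and }U|_{F^\perp}=\mathbf I\}.
\]
\end{thm}

\begin{proof}
Let $\mathcal P=(\Hil_\alpha)$ be an orthogonal decomposition of $\Hil$ into subspaces that reduce $X_0$. Say that a compact self-adjoint operator $Y$ \emph{matches} $X_0$ on $\mathcal P$ if every $\Hil_\alpha$ reduces $Y$, and the restrictions of $Y$ and $X_0$ to $\Hil_\alpha$ have the same nonzero eigenvalues with multiplicity. Let $G(\mathcal P)$ be the set of unitaries which leave every $\Hil_\alpha$ invariant and equal the identity on the orthogonal complement of some finite-dimensional $X_0$-invariant subspace. Define
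\[
M(\mathcal P)=\conv\{L(UX_0U^*):U\in G(\mathcal P)\}.
\]
A finite sum of finite-dimensional invariant subspaces is again such a subspace. Hence it suffices to show that $z\in M(\mathcal P)$ for some $\mathcal P$.

{\bf Step 1.} We claim that if $Y$ matches $X_0$ on $\mathcal P$, then $L(Y)\in\overline{M(\mathcal P)}$.

Fix $\eta>0$. Let $f_1,\ldots,f_N$ be orthonormal eigenvectors of $X_0$ for all eigenvalues of modulus greater than $\eta$, each lying in a single $\Hil_\alpha$. Let $g_1,\ldots,g_N$ be orthonormal eigenvectors of $Y$ such that $g_i$ has the same eigenvalue and lies in the same $\Hil_\alpha$ as $f_i$. The algebraic span of the eigenvectors of $X_0$ in $\Hil_\alpha$ is dense in $\Hil_\alpha$. We approximate the vectors $g_i$ from these spans and apply the Gram--Schmidt process. This produces $U\in G(\mathcal P)$ with each $Uf_i$ as close to $g_i$ as we wish. The parts of $X_0$ and $Y$ with eigenvalues in $[-\eta,\eta]$ tend to $0$ in $\mathcal S_p$ as $\eta\to0$. Hence $Y$ is a limit in $\mathcal S_p$ of operators $UX_0U^*$ with $U\in G(\mathcal P)$. The claim follows from H\"older's inequality.

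{\bf Step 2.} The operator $X_1$ matches $X_0$ on the trivial decomposition. Among all $\mathcal P$ on which $X_1$ matches $X_0$, choose one for which the convex set $M=M(\mathcal P)$ has the smallest dimension. By Step 1 we have $z\in\overline M$.

Suppose that $z\notin M$. Then $z$ lies on the relative boundary of $\overline M$. Hence there is a linear functional $\ell$ on $\R^m$ which is not constant on $M$ and attains its maximum over $\overline M$ at $z$. Since $0<t<1$, the maximum is also attained at $L(X_0)$ and $L(X_1)$. Write $\ell(L(X))=\tr(XA)$, where $A$ is a real linear combination of the $A_k$. Let $A_\alpha$ be the compression of $A$ to $\Hil_\alpha$.

Conjugating $X_0$ or $X_1$ by a unitary that acts only on $\Hil_\alpha$ gives an operator which matches $X_0$. By Step 1 this cannot increase $\tr(\,\cdot\,A)$. Thus Lemma \ref{dec} applies to $(X_i|_{\Hil_\alpha},A_\alpha)$ for $i=0,1$.

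Split each $\Hil_\alpha$ into the eigenspaces of $A_\alpha$ and their joint orthogonal complement, and call the resulting decomposition $\mathcal P'$. By Lemma \ref{dec} these subspaces reduce $X_0$ and $X_1$, and both operators vanish on the joint complement. Moreover, the $j$th positive eigenvalue of $X_i|_{\Hil_\alpha}$ occurs in the eigenspace of $A_\alpha$ for $\mu_j(A_\alpha)$, and the $j$th negative eigenvalue occurs in the eigenspace for $-\mu_j(-A_\alpha)$. This does not depend on $i$, so $X_1$ matches $X_0$ on $\mathcal P'$.

On each member of $\mathcal P'$, either the compression of $A$ is a scalar or $X_0$ vanishes. Hence $\tr(UX_0U^*A)=\tr(X_0A)$ for all $U\in G(\mathcal P')$. Therefore $M(\mathcal P')$ is a subset of $M$ on which $\ell$ is constant. Its dimension is smaller than that of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triple}]
Let $z$ and $F$ be as in Theorem \ref{reduce} with $m=3$. By adding eigenvectors of $X_0$ we may assume that $\dim F\ge3$. Since $F$ reduces $X_0$, the set $\{L(UX_0U^*):U|_{F^\perp}=\mathbf I\}$ is a translate of the set in Theorem \ref{findim} for the compressions of $X_0,A_1,A_2,A_3$ to $F$. It is therefore convex, and so it contains $z$.
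\end{proof}

Theorem \ref{triple} does not extend to four operators. Let $S$ be a rank one projection, and let $A_1,\ldots,A_4$ be the three Pauli matrices and the $2\times2$ identity, each extended by zero. The resulting set is $\{(x,r)\in\R^3\times[0,1]:\|x\|=r\}$, which is not convex.

\section{Interior points}\label{S4}

In this section we give a criterion for a point to belong to $W_C(T)$ that is stable under small perturbations. No self-adjointness is assumed.

\begin{nota}\label{not}
Let $C$ be trace class, let $T$ be bounded with $0\in W_e(T)$, and write $W=W_C(T)$. Define
\[
q(R)=\tr(CRTR^*)\quad\text{for }R\in B(\Hil),\qquad Q=q(\mathcal B).
\]
Then $W\subset Q$, the map $q$ is Lipschitz on $\mathcal B$, and $q(\omega R)=|\omega|^2q(R)$ for $\omega\in\C$. Moreover,
\[
q(R+Z)=q(R)+q(Z)+b(R,Z),
\]
where $b$ is real bilinear. A line in $\C$ through the origin is called \emph{crossing} if $q$ takes values strictly on both sides of it.
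\end{nota}

\begin{lem}\label{wind}
We have $\overline Q=\overline W$. If $\gamma$ is a norm continuous loop in $\mathcal B$ and $q\circ\gamma$ has nonzero winding number about a point $w$, then $w\in W$.
\end{lem}

\begin{proof}
Let $\mathcal K\subset\mathcal B$ be norm compact and let $\eta>0$. We construct a continuous map $R\mapsto U_R$ from $\mathcal B$ to the unitary group such that
\begin{equation}\label{wind1}
|\tr(CU_RTU_R^*)-q(R)|<3\eta\qquad\text{for }R\in\mathcal K.
\end{equation}
If finite rank projections $P_n$ increase to $\mathbf I$, then $q(P_nRP_n)\to q(R)$. The convergence is uniform on $\mathcal K$, since these maps are uniformly Lipschitz. So we can fix a projection $P$ with finite-dimensional range $F$ such that
\[
\|C-PCP\|_1\|T\|<\eta\qquad\text{and}\qquad|q(PRP)-q(R)|<\eta\quad\text{for }R\in\mathcal K.
\]

Let $n=\dim F$. Since $0\in W_e(T)$, we can successively choose unit vectors $y_1,\ldots,y_n$ with $\|C\|_1|\langle Ty_k,y_k\rangle|<\eta$, where $y_k$ is orthogonal to $F$, $TF$, $T^*F$, and to $y_j,Ty_j,T^*y_j$ for $j<k$. Let $F'$ be their span. The compression of $T$ to $F\oplus F'$ has the form $T_F\oplus T_{F'}$ with $\|C\|_1\|T_{F'}\|<\eta$.

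Identify $F'$ with $F$, let $R_F$ be the compression of $R$ to $F$, and let $U_R$ be the Halmos dilation
\[
U_R=\begin{bmatrix}R_F&(\mathbf I-R_FR_F^*)^{1/2}\\(\mathbf I-R_F^*R_F)^{1/2}&-R_F^*\end{bmatrix}\oplus\mathbf I.
\]
The compression of $U_RTU_R^*$ to $F$ differs from $R_FT_FR_F^*$ by at most $\|T_{F'}\|$ in norm. This yields \eqref{wind1}.

Taking $\mathcal K$ to be a point gives $Q\subset\overline W$. Now let $\mathcal K$ be the range of $\gamma$, and let $3\eta$ be less than the distance from $w$ to $q(\mathcal K)$. By \eqref{wind1}, the continuous map $R\mapsto\tr(CU_RTU_R^*)$ sends $\gamma$ to a loop with nonzero winding number about $w$. Since $\mathcal B$ is convex, this map takes the value $w$.
\end{proof}

\begin{thm}\label{radial}
With Notation \ref{not}, the following hold.
\begin{enumerate}
\item[(i)] If $z\in\overline Q$, $z\ne0$, and the line $\R z$ is crossing, then $(0,z)\subset W$.
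\item[(ii)] If every line through the origin is crossing, then $0\in W$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Multiplying $C$ by a scalar, we may assume that $z=1$. Fix $w\in(0,1)$, and choose $Z_\pm\in\mathcal B$ with $\pm\im q(Z_\pm)>0$. For $\theta>0$ and $R\in\mathcal B$ define
\[
R_\pm=\frac{R+\sigma_\pm\theta Z_\pm}{1+\theta}\in\mathcal B,
\]
where the signs $\sigma_\pm\in\{1,-1\}$ are chosen so that $\pm\sigma_\pm\im b(R,Z_\pm)\ge0$. The segment from $R_-$ to $R_+$ lies within distance $2\theta$ of $R$.

First choose $\theta$ small, and then choose $R$ with $q(R)$ close enough to $1$. We can arrange that $\re q>w$ on this segment and that $|\im q(R)|<\theta^2|\im q(Z_\pm)|$. The last inequality gives $\pm\im q(R_\pm)>0$.

Let $\gamma$ be the triangular loop with vertices $0,R_-,R_+$. Its image consists of the segment from $0$ to $q(R_-)$, a path in the half-plane $\{\xi:\re\xi>w\}$, and the segment from $q(R_+)$ to $0$. It winds once about $w$, so Lemma \ref{wind} applies.
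\end{proof}

\begin{proof}[Proof of (ii)]
The origin is an interior point of $\conv Q$. Hence there are $R_1,\ldots,R_n\in\mathcal B$ such that the points $z_k=q(R_k)$ are consecutive vertices of a convex polygon with $0$ in its interior. Put $R_{n+1}=R_1$.

For each $k$, choose a real linear functional $\ell$ on $\C$ that is positive at $z_k$ and $z_{k+1}$. Choose $\sigma=\pm1$ with $\sigma\ell(b(R_k,R_{k+1}))\ge0$. Then $\ell\circ q>0$ on the segment from $R_k$ to $\sigma R_{k+1}$. Continue from $\sigma R_{k+1}$ to $R_{k+1}$ through unimodular multiples of $R_{k+1}$, on which $q$ is constant. The image of this path is homotopic in $\C\setminus\{0\}$ to the edge $[z_k,z_{k+1}]$. Concatenating these paths gives a loop whose image winds once about $0$, and Lemma \ref{wind} applies.
\end{proof}

\begin{cor}\label{interior}
For every trace class $C$ and bounded $T$, the interior of $\overline{W_C(T)}$ is contained in $W_C(T)$.
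\end{cor}

\begin{proof}
We may assume that $0\in W_e(T)$. Let $w$ be an interior point of $\overline W=\overline Q$. Every line through both $0$ and $w$ is crossing. If $w=0$, apply Theorem \ref{radial}(ii). Otherwise apply Theorem \ref{radial}(i) to $z=(1+\eta)w$ for small $\eta>0$.
\end{proof}

\section{Proof of Theorem \ref{noncpt}}\label{S5}

In this section $T$ is self-adjoint. By Corollary \ref{interior}, convexity is decided on supporting lines, where decoupling takes place. Let $m=\min\sigma_{ess}(T)$ and $M=\max\sigma_{ess}(T)$.

Let $A$ be a self-adjoint trace class operator, let $\Hil_0=\ker A$, and let $\mathcal M$ be the set of all $X\in\U(T)$ at which $\tr(AX)$ attains its supremum. Suppose that $X\in\mathcal M$. By Lemma \ref{dec} applied to $(A,X)$, we have
\[
X=D\oplus X_0\qquad\text{on }\Hil_0^\perp\oplus\Hil_0.
\]
Here $D$ is diagonal in an eigenbasis of $A$. It has the eigenvalue $\mu_j(T)$ at the $j$th positive eigenvalue of $A$, and the eigenvalue $-\mu_j(-T)$ at the $j$th negative one. In particular, $D$ is independent of $X$ up to conjugation by a unitary commuting with $A$.

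Let $\Sigma$ be the set of eigenvalues of $D$ of infinite multiplicity. The sequences $\mu_j(T)$ and $-\mu_j(-T)$ are monotone with limits $M$ and $m$, so $\Sigma\subset\{m,M\}$. The continuous part of $X_0$ is unitarily equivalent to that of $T$. The multiplicity in $X_0$ of an eigenvalue outside $\Sigma$ is its multiplicity in $T$ minus its finite multiplicity in $D$. Hence
\begin{equation}\label{rest}
X_0\cong T_0\oplus\bigoplus_{\sigma\in\Sigma}\sigma\mathbf I_{k_\sigma},\qquad k_\sigma\in\{0,1,\ldots,\infty\},
\end{equation}
where $T_0$ does not depend on $X$ and has no eigenvalues in $\Sigma$. Thus two elements of $\mathcal M$ with the same multiplicities $k=(k_\sigma)$ are conjugate by a unitary commuting with $A$.

\begin{lem}\label{face}
If $T$ is not exceptional and $B$ is a self-adjoint trace class operator, then $\{\tr(BX):X\in\mathcal M\}$ is convex.
\end{lem}

\begin{proof}
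Assume that $\mathcal M$ is nonempty. The unitary group of the commutant of $A$ is path connected and preserves $\mathcal M$. So for each $k$ that occurs in \eqref{rest}, the corresponding values $\tr(BX)$ form an interval $I_k$. If $\Sigma$ is empty, there is only one such interval. Assume that $\Sigma$ is nonempty.

{\bf Case 1.} Suppose that $\dim\Hil_0<\infty$. If $\Sigma$ has two points, then both monotone sequences of eigenvalues of $D$ are eventually constant. Since $T\cong D\oplus X_0$, the operator $T$ is exceptional, contrary to our assumption. Hence $\Sigma$ has one point. Then $k$ is determined by $\dim\Hil_0$, and again there is only one interval.

{\bf Case 2.} Suppose that $\dim\Hil_0=\infty$. Let $X=D\oplus X_0\in\mathcal M$, and let $Z$ be the operator $\bigoplus_{\sigma\in\Sigma}\sigma\mathbf I_\infty$ on a space $\Hil'$. Choose increasing finite-dimensional subspaces $F_n$ with dense union in $\Hil_0$, and unitaries $V_n:\Hil_0\to\Hil_0\oplus\Hil'$ that restrict to the identity on $F_n$. Set
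\[
X^{(n)}=D\oplus V_n^*(X_0\oplus Z)V_n.
\]
Since $D\oplus Z\cong D$, these operators belong to $\mathcal M$, and all their multiplicities $k_\sigma$ are infinite. Denote the corresponding interval by $I_\infty$. The operators $X^{(n)}$ converge weakly to $X$, so $\tr(BX)\in\overline{I_\infty}$. Thus our set lies between $I_\infty$ and $\overline{I_\infty}$, and it is an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncpt}]
(Sufficiency) Suppose that $T$ is not exceptional. After subtracting a real scalar we can use Notation \ref{not}.

We first recall why $\overline W$ is convex, as shown in \cite{de}. For a finite-dimensional subspace $F$, the contractions on $F$ are exactly the corners of unitaries on $F\oplus F$. Hence their image under $q$ is the $(C_F\oplus0)$-numerical range of $T_F\oplus0$, where the subscript denotes compression. This set is convex by Theorem \ref{findim}. As $F$ runs through an increasing sequence with dense union, these sets increase and their union is dense in $Q$. So $\overline W=\overline Q$ is convex.

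Let $z_0,z_1\in W$. If $(z_0,z_1)$ lies in the interior of $\overline W$, then it lies in $W$ by Corollary \ref{interior}. Otherwise $z_0$ and $z_1$ lie on a common supporting line. After multiplying $C$ by a unimodular scalar, both points maximize the real part on $W$. Now Lemma \ref{face} with $A=\re C$ and $B=\im C$ shows that $[z_0,z_1]\subset W$.

(Necessity) Suppose that $T$ is exceptional, so that $m<M$. Let $T_0$ be the part of $T$ with eigenvalues in $(m,M)$. It acts on a space of finite dimension $n\ge0$. Choose a self-adjoint trace class operator $A$ with infinitely many positive eigenvalues $a_j^+$, infinitely many negative eigenvalues $-a_j^-$, and $\dim\ker A=n+1$. We list $a_j^\pm$ in nonincreasing order. Let $B$ be the projection onto $\ker A$, and let $C=A+iB$.

Ky Fan's inequalities and summation by parts give
\[
\tr(AX)\le h:=\sum_ja_j^+\mu_j(T)+\sum_ja_j^-\mu_j(-T)\qquad\text{for }X\in\U(T).
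\]
With $D$ as above, equality holds for $X=D\oplus T_0\oplus\sigma\mathbf I_1\in\U(T)$, where $\sigma=m$ or $\sigma=M$. By \eqref{rest}, every maximizer has $X_0\cong T_0\oplus\sigma\mathbf I_1$ for one of these two values. Hence $W_C(T)$ meets the line $\re\xi=h$ in exactly two points, $h+i(\tr T_0+m)$ and $h+i(\tr T_0+M)$. It is not convex.
\end{proof}

\begin{ex}
Let $T$ be a projection with infinite rank and corank, and let
\[
C=\diag(i,\tfrac12,-\tfrac12,\tfrac14,-\tfrac14,\ldots).
\]
Then $W_C(T)$ contains $1$ and $1+i$, but no point between them.
\end{ex}

\section{Star centers away from the origin}\label{S6}

We return to Notation \ref{not}. If every line through the origin is crossing, then $0$ is a star center by Theorem \ref{radial}. In this section we prepare for the remaining case, in which $0$ may fail to belong to $W$.

Let $\mathcal G$ be the set of positive finite rank operators $G$ with $\tr G\le1$. The first lemma provides many segments in $Q$ starting from a given point of $W$.

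\begin{lem}\label{seg}
If $X\in\U(T)$ and $G\in\mathcal G$, then the segment from $\tr(CX)$ to $\tr(CG)\tr(XG)$ is contained in $Q$.
\end{lem}

\begin{proof}
Let $F$ be a finite-dimensional subspace that contains the range of $G$ and has dimension at least $2$. Let $(\Gamma_k)$ be an orthonormal basis of the real space of hermitian operators on $F$, with the Hilbert--Schmidt inner product. Then $\sum_k\Gamma_kY\Gamma_k=\tr(Y)\mathbf I$ for every operator $Y$ on $F$. Hence the hermitian operators $H_k=G^{1/2}\Gamma_kG^{1/2}$ satisfy
\[
\sum_k\tr(CH_kXH_k)=\tr(CG)\tr(XG),\qquad\sum_k\|H_k\|_2^2=(\tr G)^2\le1.
\]
Apply Theorem \ref{brick} to the real and imaginary parts of $H\mapsto\tr(CHXH)$, and rescale. We obtain a hermitian operator $H$ on $F$ with
\[
\|H\|\le\|H\|_2\le1\qquad\text{and}\qquad\tr(CHXH)=\tr(CG)\tr(XG).
\]
Extend $H$ by zero to $\Hil$.

Write $X=UTU^*$. For $|\omega|=1$ let
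\[
R_\omega=\Big(\frac{\mathbf I+H}2+\omega\,\frac{\mathbf I-H}2\Big)U.
\]
By the spectral theorem, $R_\omega\in\mathcal B$. The curve $q(R_\omega)$ has the form $\alpha+\beta\omega+\gamma\overline\omega$. It passes through $\tr(CX)$ at $\omega=1$ and through $\tr(CHXH)$ at $\omega=-1$. If the curve lies in a line, then it contains the segment between these points. Otherwise it is an ellipse traversed once, and its interior lies in $W\subset Q$ by Lemma \ref{wind}.
\end{proof}

Our aim is to place the endpoints of these segments on a fixed ray, at a distance from $0$ which is bounded below independently of $X$.

\begin{defn}
We say that condition $(\ast)$ holds if there is $\zeta\in\C\setminus\{0\}$ such that the line $\R\zeta$ is crossing, and for every $X\in\U(T)$ there is $G\in\mathcal G$ with
\[
\tr(CG)\tr(XG)\in\{r\zeta:r\ge1\}.
\]
An operator is \emph{collinear} if it is a scalar multiple of a self-adjoint operator. It is \emph{sectorial} if its numerical range lies in a closed sector with vertex $0$ and opening less than $\pi$.
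\end{defn}

\begin{lem}\label{nontrace}
If $C$ is not collinear and $T$ is not trace class, then $(\ast)$ holds.
\end{lem}

\begin{proof}
Choose unit vectors $x_0,x_1$ such that the numbers $c_k=\langle Cx_k,x_k\rangle$ are linearly independent over $\R$. For $s\in[0,1]$ put
\[
G_s=(1-s)\,x_0\otimes x_0+s\,x_1\otimes x_1,\qquad c_s=\tr(CG_s)=(1-s)c_0+sc_1.
\]
The endpoints of the curve $s\mapsto c_s$ lie strictly on opposite sides of the line $\R c_{1/2}$, and the curve avoids the closed ray $\{rc_{1/2}:r\le1/2\}$. Both properties are stable under uniformly small perturbations. Hence there is $\eta>0$ such that they hold for every continuous curve $(c_s+a)(1+b_s)$ with $|a|<\eta$ and $|b_s|<\eta$. Every such curve meets $\{rc_{1/2}:r>1/2\}$.

Choose a projection $P$ of finite rank $n$ with $\|(\mathbf I-P)C(\mathbf I-P)\|_1<\eta$. Since $\re T$ or $\im T$ is not trace class, there is a projection $E$ of finite rank $N$ such that $\tau=\tr(TE)$ satisfies $|\tau|>(n+1)\|T\|/\eta$.

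Given $X=UTU^*$, let $E_X$ be the projection onto the intersection of $\ker P$ with the range of $UEU^*$. Then $UEU^*-E_X$ is a projection of rank at most $n$. Therefore
\[
|\tr(CE_X)|<\eta,\qquad|\tr(X(G_s+E_X))-\tau|\le(n+1)\|T\|<\eta|\tau|.
\]
It follows that $G=(G_s+E_X)/(N+1)\in\mathcal G$ satisfies
\[
\tr(CG)\tr(XG)=\frac{\tau}{(N+1)^2}\,(c_s+a)(1+b_s),
\]
with $a$ and $b_s$ as above. Let $\zeta=\tau c_{1/2}/(2(N+1)^2)$. For some $s$ the last expression lies in $\{r\zeta:r\ge1\}$. Its values at $s=0$ and $s=1$ belong to $Q$ by Lemma \ref{seg}, so the line $\R\zeta$ is crossing.
\end{proof}

For trace class $T$ the ray will have the direction of $\tr(C)\tr(T)$, which is also the direction of the star center of Cheung and Tsing. The next lemma gives the required uniform lower bound.

\begin{lem}\label{zero}
Let $A$ and $B$ be nonzero self-adjoint trace class operators with $\tr A=\tr B=0$. Let $P$ be a positive trace class operator such that $\langle Px,x\rangle>0$ whenever $\langle Ax,x\rangle\ne0$. Then there is $\eps>0$ such that for every $Y\in\U(B)$ there is $G\in\mathcal G$ with
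\[
\tr(AG)=\tr(YG)=0\qquad\text{and}\qquad\tr(PG)\ge\eps.
\]
\end{lem}

\begin{proof}
{\bf Step 1.} Suppose that the conclusion fails for some $\eps$ and $Y$. We claim that there are $\alpha,\beta\in\R$ with
\begin{equation}\label{zero1}
\alpha A+P\le\beta Y+\eps\mathbf I.
\end{equation}
Assume first that $A$ and $Y$ are linearly independent. The convex set
\[
\{(\tr(AG),\tr(YG),\tr(PG)):G\in\mathcal G\}
\]
is disjoint from the ray $\{(0,0,h):h\ge\eps\}$. Separating them gives $(\alpha,\beta,\gamma)\ne0$ with $\gamma\ge0$ and $\alpha A-\beta Y+\gamma P\le\gamma\eps\mathbf I$. If $\gamma=0$, then $\alpha A-\beta Y$ is negative semidefinite with trace zero, and so it vanishes. This contradicts independence. Hence we can take $\gamma=1$. If $Y$ is a multiple of $A$, the same argument without the second coordinate gives \eqref{zero1} with $\beta=0$.

{\bf Step 2.} If the lemma is false, then \eqref{zero1} holds along sequences $\eps_n\to0$, $\alpha_n$, $\beta_n$, and $Y_n\in\U(B)$. By monotonicity of min-max values, for all $j$ and $n$,
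\begin{equation}\label{zero2}
\mu_j(\alpha_nA+P)\le\mu_j(\beta_nB)+\eps_n,\qquad\mu_j(-\alpha_nA-P)\ge\mu_j(-\beta_nB)-\eps_n.
\end{equation}
Suppose that $(\alpha_n,\beta_n)$ has a subsequence converging to some $(\alpha,\beta)$. Passing to the limit and using \eqref{trace} gives
\[
\tr P=\tr(\alpha A+P)\le\tr(\beta B)=0.
\]
This is impossible, since $P\ge0$ and $P\ne0$.

Thus we may assume that $\rho_n=|\alpha_n|+|\beta_n|\to\infty$ and $(\alpha_n,\beta_n)/\rho_n\to(\alpha,\beta)\ne0$. Dividing \eqref{zero2} by $\rho_n$ and passing to the limit gives
\[
\mu_j(\alpha A)\le\mu_j(\beta B),\qquad\mu_j(-\alpha A)\ge\mu_j(-\beta B).
\]
Both traces vanish, so by \eqref{trace} all these inequalities are equalities. In particular, $\alpha$ and $\beta$ are both nonzero.

Let $A'=\alpha A$, $a_n=\alpha_n/\alpha$, and $b_n=\beta_n/\beta$. For large $n$ the numbers $a_n$ and $b_n$ are positive. Since $A'\ne0$ has trace zero, $\mu_1(A')$ and $\mu_1(-A')$ are positive. Let $e$ be a unit eigenvector of $A'$ for $\mu_1(A')$. Taking $j=1$ in \eqref{zero2} and using $P\ge0$, we obtain
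\[
a_n\mu_1(A')+\langle Pe,e\rangle\le b_n\mu_1(A')+\eps_n,\qquad a_n\mu_1(-A')\ge b_n\mu_1(-A')-\eps_n.
\]
The second inequality gives $\limsup(b_n-a_n)\le0$. The first then gives $\langle Pe,e\rangle\le0$, which contradicts $\langle Ae,e\rangle\ne0$.
\end{proof}

\begin{lem}\label{tracecl}
If $C$ and $T$ are both trace class and sectorial, and neither is collinear, then $(\ast)$ holds.
\end{lem}

\begin{proof}
Let $e^{i\varphi}$ be the direction of the bisector of the sector of $C$, and let $C'=\re(e^{-i\varphi}C)$. There is $\kappa>0$ such that
\[
\langle C'x,x\rangle\ge\kappa|\langle Cx,x\rangle|\qquad\text{for all }x.
\]
Hence $\tr C'>0$, and $\tr C$ is a nonzero point of the sector. Define $T'$ in the same way. After multiplying $C$ and $T$ by unimodular scalars, we may assume that $\tr C>0$ and $\tr T>0$. Then $\im C$ and $\im T$ are nonzero and have trace zero.

Let $X=UTU^*$ and $X'=UT'U^*$. Apply Lemma \ref{zero} to $(A,B,P)=(\im C,\im T,C')$. Apply it again to $(\im T,\im C,T')$, and conjugate the result by $U$. Averaging the two resulting operators gives $G\in\mathcal G$ such that $\tr(CG)$ and $\tr(XG)$ are real, and
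\[
\tr(C'G)\ge\eps,\qquad\tr(X'G)\ge\eps.
\]
Here $\eps>0$ does not depend on $X$. The number $\tr(CG)$ lies in the sector of $C$, which contains the positive axis and hence no negative number. Its modulus is at least $\tr(C'G)$. So $\tr(CG)\ge\eps$, and likewise $\tr(XG)\ge\eps$. Thus we can take $\zeta=\eps^2$.

It remains to check that the real line is crossing. For an orthonormal basis $(e_k)$ and any vector $x$,
\[
\sum_k\im q(x\otimes e_k)=\sum_k\im\big(\langle Cx,x\rangle\langle Te_k,e_k\rangle\big)=\langle(\im C)x,x\rangle\tr T.
\]
The right side takes both signs, and hence so does $\im q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S7}

We now combine the results of the previous sections.

\begin{proof}[Proof of (i)]
We have $W_C(T)=\{\tr(XT):X\in\U(C)\}$. Apply Theorem \ref{triple} to $S=C$, $A_1=\re T$, $A_2=\im T$, and $A_3=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
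By part (i) we may assume that $C$ is not collinear. After subtracting a scalar from $T$, we may assume that $0$ lies in the relative interior of $W_e(T)$. We use Notation \ref{not}.

{\bf Case 1.} Suppose that every line through the origin is crossing. By Theorem \ref{radial}, $0\in W$ and $(0,z)\subset W$ for every nonzero $z\in W$. So $0$ is a star center.

{\bf Case 2.} Suppose that the values of $q$ lie in a closed half-plane $\Pi$ whose boundary passes through $0$. Since $q(x\otimes y)=\langle Cx,x\rangle\langle Ty,y\rangle$, we have
\begin{equation}\label{prod}
W(C)\cdot W(T)\subset\Pi.
\end{equation}
The convex set $W(C)$ is not contained in a line through $0$, so its positive multiples fill a sector of positive opening. By \eqref{prod}, $T$ is sectorial. Then $W_e(T)$ contains no segment with $0$ in its interior. Since $0$ is in the relative interior of $W_e(T)$, we get $W_e(T)=\{0\}$. Thus $T$ is compact.

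If $T$ is collinear, then $W$ is convex by Theorem \ref{triple} with $p=\infty$, and we are done. Otherwise, \eqref{prod} shows in the same way that $C$ is sectorial. Then $(\ast)$ holds, by Lemma \ref{nontrace} if $T$ is not trace class and by Lemma \ref{tracecl} if it is.

We claim that $p_0=\zeta/2$ is a star center. Let $z\in W$. By $(\ast)$ and Lemma \ref{seg}, there is $v=r\zeta$ with $r\ge1$ such that $[z,v]\subset Q$. Since $\R\zeta$ is crossing, Theorem \ref{radial}(i) gives $p_0\in(0,v)\subset W$.

Suppose that $z\notin\R\zeta$. Every $w\in(p_0,z)$ lies in the interior of the triangle with vertices $0,v,z$. Hence $w\in(0,z')$ for some $z'\in(z,v)\subset Q$. The line $\R z'$ strictly separates the points $z,v\in Q$, so it is crossing. By Theorem \ref{radial}(i), $w\in W$.

Finally, suppose that $z\in\R\zeta$. This line is crossing, so it is not the boundary of $\Pi$. As $z,v\in\Pi$, the point $z$ is a nonnegative multiple of $\zeta$. Every point strictly between $p_0$ and $z$ then lies in $(0,v)$ or in $(0,z)$, and hence in $W$ by Theorem \ref{radial}(i). In both cases $[p_0,z]\subset W$.
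\end{proof}

In Case 2 the operator $T$ was shown to be compact. Consequently, for all other operators the star centers of Dirr and vom Ende survive the removal of the closure, apart from those coming from the relative boundary of $W_e(T)$.

\begin{cor}
Suppose that the trace class operator $C$ is not collinear, and that $T$ is not the sum of a scalar and a compact operator. Then $\lambda\tr C$ is a star center of $W_C(T)$ for every $\lambda$ in the relative interior of $W_e(T)$.
\end{cor}

\end{document}
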